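# Strict Self-Assembly of Discrete Self-Similar Fractals: A Short Proof and a Counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Hader and Patitz showed that discrete self-similar fractals can strictly self-assemble in the abstract Tile Assembly Model. Their main theorem says that this happens exactly when some iterate of the generator has bandwidth at least 2 in both directions, and that this condition can be tested in polynomial time. We give a short proof that the condition is sufficient, for every generator, using a directed temperature-2 system with a one-tile seed. We also give a short proof of the test. The remaining claim, that the condition is necessary, is false: we exhibit a generator whose horizontal bandwidth is 1 at every stage and whose fractal strictly self-assembles. Impossibility does hold when the narrow cuts are straight lines, and we prove this without the Tree Pump Theorem.

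## 1 Introduction

In Winfree's abstract Tile Assembly Model (aTAM) [13], square tiles attach one at a time to a growing seed. A shape *strictly* self-assembles if the tiles always end up covering that shape and nothing else. Discrete self-similar fractals (DSSFs) are a natural test for the model, because they are aperiodic and leave no large solid area in which to compute.

The first results were negative. They covered the Sierpiński triangle [9], pinch-point fractals [12], pier fractals [5], and the H and U fractals [8]. Becker [1] and Becker, Hader and Patitz [2] then showed that many DSSFs do self-assemble. The paper [2] has two constructions. One combines a quine with an intrinsically universal tile set. The other is an explicit two-layer circuit on a $6\times 6$ generator, which is then transferred to other generators. That paper concludes with a characterization by bandwidth, whose negative half relies on a pumping theorem for non-planar, ordinal-length assembly sequences. The characterization is still quoted in recent work [3], and we know of no later proof or correction.

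Our proof of the positive half treats all generators at once and needs no explicit wiring tables. Each tile holds a finite picture of its surroundings. Passing the picture to a neighbor lowers its radius by one, while applying the substitution roughly doubles it. It is therefore enough to substitute once every bounded number of moves, and straight wires drawn in a square suffice to arrange this.

We cannot prove the negative half as stated, because the same construction refutes it. We prove it for straight cuts, the case argued in detail in [2], and leave the exact characterization open. We do not reprove the auxiliary theorems of [2] on quines, intrinsic universality and tree pumping, none of which is needed here.

**Earlier ideas used.** The following come from [1, 2]:

- the plan of a circuit that simulates itself under the substitution, which descends from work on tilings [4, 7, 11];
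- the translation of circuits into tiles;
- the observation that iteration multiplies bandwidth;
- the study of growth from one glue into a half-plane;
- the recursive analysis of cut vertices, which Section 6.3 recasts as an automaton.

The cycle around a doubled tree is a standard device [6]. The periodicity argument in Lemma 6 is a one-edge form of the Window Movie Lemma [10]. Everything we need from these sources is proved below.

## 2 Overview of the Concepts

### 2.1 The abstract Tile Assembly Model

We identify the sides $N,E,S,W$ with unit vectors and regard subsets of $\mathbb Z^2$ as induced subgraphs of the grid. We write $|z|$ for the maximum norm.

A tile type has a glue on each side, consisting of a label and a nonnegative integer strength. A system has finitely many tile types, a finite seed assembly and a temperature $\tau\geq1$. A tile may attach at an empty position if the glues on which it matches its neighbors have total strength at least $\tau$.

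An assembly is *producible* if it arises from the seed by a finite or infinite sequence of attachments. It is *terminal* if no further tile can attach. A system is *directed* if it has only one producible terminal assembly. It *strictly self-assembles* $X$ if every producible terminal assembly has domain $X$. In that case every producible assembly lies within $X$, since it extends to a terminal one.

### 2.2 Discrete Self-Similar Fractal Shapes

A *generator* is a finite connected set $G\subset\mathbb N^2$ containing $0$, with bounding box $[0,w)\times[0,h)$. We assume $w,h\ge2$, since otherwise the fractal is a point or a ray. Put
$$M(x,y)=(wx,hy),\qquad G^0=\{0\},\qquad G^{k+1}=MG^k+G,\qquad X=G^\infty=\bigcup_k G^k .$$
The *blocks* $B_p=Mp+G$, for $p\in X$, partition $X$. Also $(G^k)^\infty=G^\infty$ for $k\ge1$.

If both $(0,y)$ and $(w-1,y)$ belong to $G$, then $y$ is a *port row*, and these cells are a $W$-*port* and an $E$-*port*. Port columns, $S$-ports and $N$-ports are defined in the same way, and so are the ports of $G^k$. For $k\ge1$, the set $G^k$ has port rows if and only if $G$ does, and likewise for columns. When both exist, every $G^k$ is connected.

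The *bandwidth* $G[E\leftrightarrow W]$ is the largest number of vertex-disjoint paths in $G$ from $W$-ports to $E$-ports. We define $G[N\leftrightarrow S]$ similarly.

This is the definition of [2, §3.4]. Its formal version in [2, §11.1] would also let a horizontal path use border cells of the copies of $G$ above and below. Those copies need not be present in $X$, so we do not count such paths. Our counterexample is valid under either convention.

## 3 Overview of the Results

Theorem 7 of [2] concerns the condition
$$G^k[E\leftrightarrow W]\ge2\quad\text{and}\quad G^k[N\leftrightarrow S]\ge2\quad\text{for some }k.\tag{B}$$
It asserts that (B) is sufficient for strict self-assembly, that it is necessary, and that it is decidable in polynomial time.

**Theorem 1 (Sufficiency).** *If $G$ satisfies* (B), *then a directed temperature-2 system with a one-tile seed strictly self-assembles $G^\infty$.*

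Theorem 1 applies to every generator that contains the border of its box. These include the Sierpiński carpet and the $6\times6$ "Cacarpet" of [2]. Filling an $n\times n$ border one cell at a time gives generators of every size from $4n-4$ to $n^2-1$. Their fractals have $\zeta$-dimension $\log|G|/\log n$, and these values are dense in $(1,2)$. Thus Theorem 1 also yields both existence results of [2], namely its Theorem 5 and Corollary 1.

**Theorem 2 (Necessity fails).** *There is a generator $G$ with $G^k[E\leftrightarrow W]=1$ for every $k$ whose fractal is strictly self-assembled by a directed temperature-2 system with a one-tile seed.*

This contradicts Theorem 8 of [2] and the negative cases of its Theorem 7.

Let *line $c$* be the vertical line between columns $c-1$ and $c$. We say that $G$ has *straight cuts* if, for every $k\ge1$, some line $x_k$ is crossed by at most one edge of the periodic set $M^k\mathbb Z^2+G^k$ in every $h^k$ consecutive rows. This holds, for example, if $G$ has at most one port row, or has a column with only one cell.

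**Theorem 3 (Straight cuts).** *If $G$ or its transpose has straight cuts, then no aTAM system strictly self-assembles $G^\infty$.*

**Theorem 4 (Decision).** *One can decide in polynomial time whether $G^k[E\leftrightarrow W]<2$ for all $k$, and whether $G^k[N\leftrightarrow S]<2$ for all $k$. If neither holds, then* (B) *holds.*

Sections 4 and 5 prove Theorem 1. Section 6 proves the other three theorems.

## 4 An Abstract Model of Self-Assembly: Address Circuits

### 4.1 Words and circuits

A *letter* is either a *step* $d\in\{N,E,S,W\}$ or a *zoom* $[a]$ with $a\in G$. Each word *names* a point of $\mathbb Z^2$. The empty word $\varepsilon$ names $0$. If $u$ names $p$, then $ud$ names $p+d$ and $u[a]$ names $Mp+a$.

**Definition 1 (Circuit).** A *gate* is either the *source*, which has no input sides, or a set of one or two *input sides* together with three *instructions* $(d_i,j_i,\ell_i)$, $i=0,1,2$. Here $d_i$ is an input side, $j_i\in\{0,1,2\}$, and $\ell_i$ is a letter or $\varepsilon$. The *predecessors* of a cell are its neighbors on the input sides of its gate.

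A *circuit* $C$ assigns a gate to each cell of $X$, with the source at $0$ and nowhere else. All predecessors must lie in $X$, and there must be no cycle or infinite chain of predecessors.

Each cell $z$ of a circuit holds three words, called its *registers*:
$$r_i(0)=\varepsilon,\qquad r_i(z)=r_{j_i}(z+d_i)\,\ell_i\quad(z\ne0).$$
A cell *steps* if its instruction $0$ has the form $(d,0,-d)$. In that case, if $r_0(z+d)$ names $z+d$, then $r_0(z)$ names $z$.

Extend $C$ by a blank symbol outside $X$. The *view of radius $r$ at $z$* is the map $e\mapsto C(z+e)$ on $\{e:|e|\le r\}$. There are finitely many gates, and hence finitely many views of each radius.

### 4.2 From circuits to tiles

**Lemma 1.** *Let $C$ be a circuit, and suppose that for some integer $\rho\ge1$:*

- **(L)** *for all $p\in\mathbb Z^2$, the pattern of $C$ on the box $Mp+[0,w)\times[0,h)$ is a function of the view of radius $\rho$ at $p$;*
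- **(A)** *for all $z\in X$, the word $r_0(z)$ names $z$ and never has more than $\rho$ consecutive steps.*

*Then a directed temperature-2 system with a one-tile seed strictly self-assembles $X$.*

*Proof.* We first replace each word $u$ by a *summary* $\langle u\rangle$ from a finite set. If $u$ has more than $\rho$ consecutive steps, put $\langle u\rangle=\bot$. Otherwise $u$ ends in exactly $e\le\rho$ steps, and $\langle u\rangle$ is the view of radius $4\rho-e$ at the point $p$ named by $u$.

The summary $\langle u\ell\rangle$ is a function of $\langle u\rangle$ and $\ell$. This is clear if $\langle u\rangle=\bot$. Otherwise there are two cases.

- If $\ell$ is a step, the result is $\bot$ when the radius is $3\rho$. For a larger radius, we shift the view and crop it by one.
- If $\ell=[a]$, we use that the radius is at least $3\rho$. By (L), the view determines $C$ on the boxes of all $q$ with $|q-p|\le2\rho$. Since $w,h\ge2$, these boxes contain every point within $4\rho$ of $Mp+a$.

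Let the *label* $\lambda(z)$ consist of the summaries of the three registers of $z$. We have two facts.

1. By (A), $\lambda(z)$ determines $C$ at $z$ and at its four neighbors.
2. The gate of $z$ and the labels on its input sides determine $\lambda(z)$.

Whenever $z'$ is a predecessor of $z$, put on their common side a glue labelled $(\lambda(z'),z-z')$. Its strength is $2$ if $z$ has one predecessor and $1$ if $z$ has two. All other sides have strength $0$. This defines a tile $t(z)$ for each $z\in X$, and only finitely many types occur. The seed is $t(0)$ at $0$.

Call an assembly *correct* if it is the restriction of $t$ to a subset of $X$ that contains $0$ and is closed under predecessors. Suppose a tile $t(y)$ attaches to a correct assembly at $z$. Every positive glue facing $z$ comes from a predecessor of $z$, so $z\in X$. To reach strength $2$, all predecessors of $z$ must be present and all their glues matched.

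A glue records its direction, so each matched side is an input side of $y$, and the predecessors of $y$ and $z$ on that side have the same label. Fact 1 gives $C(y)=C(z)$, and then fact 2 gives $\lambda(y)=\lambda(z)$. By fact 1 the outgoing glues agree as well, so $t(y)=t(z)$. Hence every producible assembly is correct.

If a correct assembly omits part of $X$, some omitted cell has all its predecessors present, and its tile can attach. So $t$ is the only producible terminal assembly. ∎

## 5 A Self-Simulating Circuit for Generators of Bandwidth Two

### 5.1 Macrogates

A choice of *pins* consists of twelve distinct cells $\pi(d,i)\in G\setminus\{0\}$, one for each side $d$ and each $i\in\{0,1,2\}$. The cell $\pi(d,i)$ must be a $d$-port lying directly opposite $\pi(-d,i)$. Thus pin $(d,i)$ of $B_p$ *faces* pin $(-d,i)$ of $B_{p+d}$.

A block will imitate one cell by spreading that cell's three registers over three pins.

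**Definition 2 (Macrogate).** Let $g$ be a gate and let $R$ be a finite set containing the pins. The pins on the non-input sides of $g$ are the *output pins*. Write $\xi_{d,j}$ for register $1$ of the cell facing $\pi(d,j)$. Put $\eta_i=\xi_{d_i,j_i}\ell_i$, using the instructions of $g$, or $\eta_i=\varepsilon$ if $g$ is the source.

A *macrogate for $g$ on $R$* assigns a gate to each cell of $R$. It has the source at $0$ if $g$ is the source, and it has no other source. It must satisfy three conditions.

- **(M1)** There is no cycle. A cell has a predecessor outside $R$ only if it is a pin on an input side of $g$ and that predecessor faces it.
- **(M2)** Whatever the outside registers contain, each output pin $a=\pi(d,i)$ has $\eta_i$ in register $1$ and $\eta_0[a]$ in register $0$.
- **(M3)** Every cell other than the source and the output pins steps.

In the next lemma, the reader interested only in Theorem 1 may take $R_p=B_p$.

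**Lemma 2.** *Let $X$ be partitioned into regions $R_p$, $p\in X$, of bounded size. Suppose that $0\in R_0$, that $R_p$ contains the pins of $B_p$, and that $|z|>|p|$ for all nonzero $z\in R_p$. Let $C$ assign gates to $X$ so that $C(0)$ is the source and each $R_p$ carries a macrogate for $C(p)$, translated by $Mp$. Then $C$ is a circuit, and* (A) *holds for every $\rho\ge\max_p|R_p|$.*

*Proof.* Put $X_0=\{0\}$ and $X_{k+1}=\bigcup_{p\in X_k}R_p$. These finite sets exhaust $X$. By (M1), a predecessor of a cell of $R_p$ lies in $R_p$, or in $R_q$ for a predecessor $q$ of $p$. By induction, each $X_k$ is closed under predecessors, has no cycle, and has no source except $0$. So $C$ is a circuit.

We claim that $\eta_i=r_i(p)$ in the region $R_p$. This holds for $p=0$, and we argue by induction along the circuit. Let $q=p+d$ be a predecessor of $p$. Since there is no cycle, $-d$ is not an input side of $q$. So pin $(d,j)$ of $B_p$ faces an output pin of $B_q$. By (M2) and induction, $\xi_{d,j}=r_j(q)$. Therefore $\eta_i=r_{j_i}(p+d_i)\ell_i=r_i(p)$.

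It follows that an output pin $z=Mp+a$ has $r_0(z)=r_0(p)[a]$. This word names $z$ if $r_0(p)$ names $p$. From any other cell of $R_p$, tracing register $0$ backwards reaches an output pin or the origin within $|R_p|$ steps, by (M1) and (M3). Property (A) follows on $X_k$ by induction on $k$. ∎

### 5.2 Wiring a macrogate

Place three *terminals* $(d,0),(d,1),(d,2)$ close to the midpoint of each side $d$ of the square $[-1,1]^2$, in order of increasing coordinate. A *diagram* is a plane graph in this square with maximum degree at most $3$. It may meet the boundary only at terminals, which must then have degree $1$. A set $R$ *hosts* a diagram if it contains a subdivision of it with each terminal that is used placed at the corresponding pin.

**Lemma 3.** *There is a finite family of diagrams, independent of $G$, with the following property. If a finite connected set $R$ contains $0$ and the pins and hosts every diagram of the family, then every gate has a macrogate on $R$.*

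*Proof.* For the source, take a spanning tree of $R$ rooted at $0$ and copy $\varepsilon$ along it in register $1$. Each pin $a$ puts $\varepsilon[a]$ in register $0$, and the other cells step.

Now let $g$ be any other gate. To each output terminal $(d,i)$, draw two straight directed *wires*. One starts at terminal $(d_i,j_i)$ and is marked $\ell_i$. The other starts at terminal $(d_0,j_0)$ and is marked $\ell_0$.

Up to symmetry, the set of input sides is $\{W\}$, $\{W,S\}$ or $\{W,E\}$. In these cases take, respectively,
$$\varphi=x,\qquad \varphi=x+y,\qquad \varphi=y^2-x^2 .$$
Then $\varphi$ has positive derivative along every segment from the midpoint of an input side to the midpoint of a non-input side. The same holds along every wire, because the terminals are close to the midpoints. Bend the wires slightly, keeping this property, so that they meet only at common ends and at finitely many simple crossings. With the crossings as vertices, they form a plane directed graph. It is acyclic because $\varphi$ increases along every edge.

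Make the following local changes, which preserve planarity and acyclicity.

- The wires leaving an input terminal share an initial edge and then branch off one at a time.
- At each crossing, the two wires merge, share one edge, and split again.
- The two wires entering an output terminal merge and share a final edge. Just before this merge, each receives a new vertex bearing its mark.

The result is a diagram. Apart from its marks, it depends only on the input sides and the pairs $(d_i,j_i)$. This gives a finite family independent of $G$.

Take a subdivision of the diagram in $R$. The predecessors of each of its cells are its in-neighbors, except that an input pin reads the cell facing it. Copy the word $\xi_{d,j}$ along every wire from $(d,j)$, appending the wire's mark at its marked vertex. No cell carries more than two words, so registers $1$ and $2$ suffice.

The predecessor of an output pin $a=\pi(d,i)$ now holds $\eta_i$ and $\eta_0$. The pin puts $\eta_i$ in register $1$ and $\eta_0[a]$ in register $0$. All other cells of the subdivision step.

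Finally, add the remaining cells of $R$ one at a time, each stepping from a single neighbor that has already been treated. Unspecified instructions are arbitrary. Conditions (M1)–(M3) hold. ∎

### 5.3 Finding room for the wires

Draw a shape $A$ in its bounding box, with a half-edge, or *stub*, from each $d$-port to side $d$. We say that $A$ *carries the $m$-grid* if deletions and edge contractions turn this plane drawing into the $m\times m$ grid with its $m$ stubs on each side. The retained stubs must use the same rows on sides $W$ and $E$, and the same columns on sides $S$ and $N$. Each grid vertex $v$ then arises by contracting a tree $T_v$ in $A$.

**Lemma 4.** *If both bandwidths of $G$ are at least $2$, then $G^k$ carries the $2^k$-grid for every $k\ge1$.*

*Proof.* Let $k=1$. Take two disjoint $W$–$E$ paths and two disjoint $S$–$N$ paths between ports. By planarity, each path of the first pair meets each path of the second. Each $S$–$N$ path therefore has a subpath that joins the two $W$–$E$ paths and meets them only at its ends. These two subpaths, with parts of the $W$–$E$ paths, form a cycle meeting all four paths.

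Let $D$ be the maximal 2-connected subgraph containing this cycle. By maximality, each component of $G\setminus D$ is adjacent to exactly one vertex of $D$. Contract it into that vertex. All stubs now hang from the outer cycle $Z$ of $D$, in their cyclic order around the box.

On each side, two stubs hang from different vertices, since two disjoint paths lead from that side to $D$. So some edge of $Z$ lies between the first and last stubs of that side. Keep these four edges, contract the four arcs of $Z$ between them, and delete the rest of $D$. Keep only the first and last stub of each side. These lie in the extreme port rows and columns, so they match on opposite sides. We have obtained the 2-grid.

Suppose now that $A=G^k$ carries the $m$-grid. Let $A'$ be $A$ with each cell replaced by a $2\times2$ square. Reducing each block of $G^{k+1}$ to its 2-grid turns $G^{k+1}$ into $A'$. It therefore suffices to show that $A'$ carries the $2m$-grid.

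The cells of $A'$ that replace a tree $T_v$ form a cycle running around that tree. Each of the four grid edges or stubs at $v$ becomes two parallel ones, whose ends are joined by an edge of this cycle. Keep these four cycle edges and contract the others. Every vertex of the $m$-grid has become a 4-cycle, and every edge or stub has become a parallel pair. This is the $2m$-grid. ∎

**Lemma 5.** *If $G$ satisfies* (B), *then some iterate of $G$ has pins with which it hosts all the diagrams of Lemma 3.*

*Proof.* A plane graph of maximum degree at most $3$ can be redrawn with edges made of horizontal and vertical segments. So for all large $m$, each of our finitely many diagrams has a subdivision in the $m\times m$ grid, with terminal $(d,i)$ on side $d$ in row or column $\lfloor m/2\rfloor+i$.

By Lemma 4, some iterate of $G$ carries such a grid. Take as pins the ports of the twelve corresponding stubs. At each grid vertex $v$, a subdivision uses at most three edges, counting the stub at a terminal. The smallest subtree of $T_v$ joining them is a path or a subdivided three-pointed star. These subtrees give the required subdivision. ∎

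### 5.4 The fixed point

*Proof of Theorem 1.* Replace $G$ by the iterate from Lemma 5, which is connected and has the same fractal. By Lemma 3, choose a macrogate $\mu_g$ on $G$ for each gate $g$. Define
$$C(0)=\text{source},\qquad C(Mp+a)=\mu_{C(p)}(a)\quad(p\in X,\ a\in G).$$
The two rules agree at $0$, and elsewhere $|Mp+a|>|p|$, so the recursion is well defined. Lemma 2, with $R_p=B_p$, shows that $C$ is a circuit satisfying (A). Property (L) holds by definition. Lemma 1 completes the proof. ∎

## 6 Admissible Generators of Bandwidth One

### 6.1 Bandwidth two is not necessary

The proof of Theorem 8 in [2] assumes that the narrow cuts of individual blocks join into a cut of the fractal within a vertical band. They need not join. If the two ends of a cut are offset, wires can go around it through a neighboring block.

*Proof of Theorem 2.* Choose $m\ge10$ so that all the diagrams of Lemma 3 can be drawn in the grid $[0,m)^2$, as in the proof of Lemma 5. Let $n=4m$. Obtain $G$ from $[0,n)^2$ by deleting the slit
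$$\bigl(\{2m\}\times[0,2m]\bigr)\ \cup\ \bigl([2m,3m]\times\{2m\}\bigr)\ \cup\ \bigl(\{3m\}\times[2m,n)\bigr),$$
except for the *bridge* $v=(2m,m)$. The bridge is the only link between the western part $P$ and the eastern part $Q$. It is also the only cell of $G$ without a vertical neighbor.

```
            cap
    PPPPPPPPP.QQ
    PPPPPPPPP.QQ
    PPPPPP....QQ
    PPPPPP.QQQQQ
    PPPPPPvQQQQQ
    PPPPPP.QQQQQ
         cup
```
*Figure 1. The generator, not to scale. The cap and cup lie in the blocks above and below.*

**Bandwidth.** The set $G^{k+1}$ consists of copies of $G^k$ arranged as $G$. Every $W$–$E$ path in it crosses the copy at $v$ from a $W$-port to an $E$-port. Since $G^0$ is one cell, induction gives $G^k[E\leftrightarrow W]=1$ for all $k$. Allowing outside cells that touch $G^{k+1}$ changes nothing, because there are none above or below the ends of the slit.

**Regions.** Let the pins be the ends of the rows and columns $\lfloor m/2\rfloor+i$. Define
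$$\mathrm{cap}=[3m-3,3m+3]\times[n,n+2],\qquad \mathrm{cup}=[2m-3,2m+3]\times[-3,-1].$$
Start with $R_p=B_p$. Whenever $p$ and $q=p+N$ both lie in $X$, transfer $Mp+\mathrm{cap}$ from $R_q$ to $R_p$, and transfer $Mq+\mathrm{cup}$ from $R_p$ to $R_q$. The resulting partition satisfies the geometric hypotheses of Lemma 2. The shape $R=R_p-Mp$ depends only on which vertical neighbors $p$ has in $X$.

Let $\beta$ be the gate with input sides $W,E$ and all three instructions equal to $(W,0,E)$. Each of our macrogates will put $\beta$ on $v$. That cell then steps and is the predecessor of no cell.

**If $p$ has a vertical neighbor,** then $R$ contains the cap or the cup, so $R\setminus\{v\}$ is connected. It also hosts every diagram of Lemma 3. To see this, draw the diagram in $[0,m)^2\subset P$ and extend its northern terminals straight up. Extend its eastern terminals by three parallel paths in $x\ge m$, which pass around the slit through the cap or cup and return to their original rows. Lemma 3 gives a macrogate on $R\setminus\{v\}$ for every gate, and we add $\beta$ at $v$.

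**If $p$ has no vertical neighbor,** then $R=G$ and $p$ is itself a bridge. So we need a macrogate only for $\beta$. All its wires run from $W$ to $N$ and $S$, so they fit in $P$, and we treat $P$ as in the proof of Lemma 3. On $Q$, use a spanning tree of stepping cells rooted at $\pi(E,0)$, and let this pin step from the cell facing it. Add $\beta$ at $v$. Conditions (M1)–(M3) hold, since $E$ is an input side of $\beta$.

Fix these macrogates. Let $C(0)$ be the source, and recursively give $R_p$ the macrogate for $C(p)$. Every bridge receives $\beta$, so the required macrogate always exists. Lemma 2 shows that $C$ is a circuit satisfying (A).

The block $B_p$ meets only the regions of $p$ and $p\pm N$. Its gates are therefore determined by the view of radius $2$ at $p$, which gives (L). Lemma 1 now applies. ∎

### 6.2 Limits imposed by straight cuts

Suppose that $G$ has straight cuts and that some system strictly self-assembles $X$. Call line $c$ *$k$-sparse* if $c\equiv x_k\pmod{w^k}$. The edges of $X$ crossing such a line are at least $h^k$ rows apart.

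For a tile type $t$, consider all assemblies that can grow from a lone $t$ at the origin by attachments in $x\ge0$. Let $U_t$ be the union of their domains, which is a connected set. Call $t$ *tame* if $U_t$ stays within bounded distance of some line $y=s_tx$. This includes the case where $U_t$ is finite.

An *entry on line $c$* is a pair $(t,z)$, with $z$ in column $c$, such that $t$ can attach at $z$ to a producible assembly contained in $x<c$. Any growth from $t$ can then be replayed in the empty half-plane $x\ge c$, so
$$z+U_t\subseteq X.\tag{1}$$

**Lemma 6.** *Suppose $t$ is not tame. Then every residue class $r \bmod w^k$ contains a class modulo a power of $w$ on whose lines $t$ has no entry.*

*Proof.* First suppose that all but finitely many lines $j>0$ are crossed by at least two edges of $U_t$. Take $w^k$ consecutive such lines and choose two crossing edges on each. Choose $K\ge k$ so that the edges of every pair are less than $h^K$ apart. One of these lines $j$ satisfies $x_K-j\equiv r\pmod{w^k}$. If $c\equiv x_K-j\pmod{w^K}$, then line $c+j$ is $K$-sparse, and (1) rules out an entry of $t$ on line $c$.

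Otherwise, let $J$ be the infinite set of lines $j>0$ crossed by at most one edge of $U_t$. For $j\in J$, the set $U_t\cap\{x<j\}$ is connected. Suppose it is infinite for some $j\in J$.

Since $G$ has straight cuts, it omits some cell $(a_1,a_2)$ of its box. Choose $K$ with $w^K\ge w^k+j$, and choose $c_0\equiv r\pmod{w^k}$ in $[a_1w^K,\,a_1w^K+w^k)$. If $c\equiv c_0\pmod{w^{K+1}}$, then columns $c,\dots,c+j-1$ all have digit $a_1$ in position $K$ in base $w$. In these columns, $X$ misses every row with digit $a_2$ in position $K$ in base $h$. So the strip contains no infinite connected subset of $X$, and (1) again rules out an entry.

It remains to consider the case where $U_t\cap\{x<j\}$ is finite for every $j\in J$. We show that $t$ would then be tame. If some line is not crossed at all, $U_t$ is finite. Otherwise each $j\in J$ is crossed by exactly one edge, with right end $z_j$.

In any growth, the first tile beyond line $j$ is placed at $z_j$, and no later tile beyond it touches the left side. Conversely, any half-plane growth from that first tile can be replayed. Hence
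$$U_t\cap\{x\ge j\}=z_j+\bigcup_{t'\in F_j}U_{t'},$$
where $F_j$ is the set of types that can be placed at $z_j$. There are $j<j'$ in $J$ with $F_j=F_{j'}$. Then $U_t\cap\{x\ge j\}$ consists of translates of the finite set $U_t\cap\{j\le x<j'\}$ by multiples of $z_{j'}-z_j$. So $t$ is tame. ∎

*Proof of Theorem 3.* By symmetry, assume that $G$ has straight cuts, and keep the system above. Choose an integer $b\ge1$ such that, for every tame $t$, we have $|s_t|\le b$ and $|y-s_tx|\le b$ on $U_t$. Require also that $x\le b$ on every finite $U_t$.

Call an entry $(t,z)$ *long* if $t$ is tame and $U_t$ is infinite. Its *axis* is the line through $z$ with slope $s_t$.

Consider two long entries with the same slope, whose axes are $\delta$ apart vertically. Their sets $z+U_t$ both cross every sufficiently distant line, in rows at most $\delta+2b$ apart. On a $K$-sparse line with $h^K>\delta+2b$, these rows must coincide. Thus $\delta\le2b$. The sets $z+U_t$ of all long entries therefore lie in finitely many *bands* of vertical width $6b$, one for each slope.

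Choose $k$ with $h^k>4b(b+3)$. Start from the class $x_k\bmod w^k$ and apply Lemma 6 once for each type that is not tame. This leaves a class of $k$-sparse lines on which all entries have tame types. Choose a line $c$ in this class to the right of the seed. Take it so far right that the bands, whose slopes differ, are more than $2$ apart in $x\ge c$.

Grow an assembly $\alpha$ from the seed that is maximal within $x<c$. At every position $z$ of column $c$ where a tile can attach to $\alpha$, choose one such tile. From that tile alone, grow an assembly $\gamma_z$ that is maximal within $x\ge c$.

These pieces are pairwise more than $2$ apart. In columns $c,\dots,c+b+2$, each stays within $b(b+3)$ rows of its starting point, and the starting points are at least $h^k$ apart. Beyond column $c+b$, only pieces from long entries remain. These lie in different bands, because $h^k>6b$. The first estimate also shows that each $\gamma_z$ is more than $2$ away from every edge of $X$ across line $c$ except its own.

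Interleaving the growths shows that $\alpha\cup\bigcup_z\gamma_z$ is producible. It is also terminal. Indeed, a further tile would lie in $X$, so by the separation just proved it would touch only $\alpha$, or only one $\gamma_z$. In the first case, it contradicts the maximality of $\alpha$ or the choice of the positions $z$. In the second, it lies in $x\ge c$ and contradicts the maximality of $\gamma_z$.

Thus, beyond column $c+b$, the set $X$ lies in finitely many bands and has boundedly many cells per column. But $G$ is connected and $h\ge2$, so some column of $G^K$ has at least $2^K$ cells. Since $w\ge2$, the fractal contains a copy of $G^K$ in $x\ge w^K$. For large $K$ this is a contradiction. ∎

### 6.3 Deciding the bandwidth condition

*Proof of Theorem 4.* Assume first that $G$ has both port rows and port columns. Then adjacent blocks touch, so disjoint paths in $G^k$ give disjoint paths in $G^{k+1}$. Both bandwidths are therefore nondecreasing in $k$, which proves the last assertion of the theorem.

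The *signature* of a cell $u\in G^k$ is the set of pairs $\{d,d'\}$ of distinct sides such that $G^k\setminus\{u\}$ has a path from a $d$-port to a $d'$-port. There are $2^6=64$ possible signatures, and the cell of $G^0$ has the empty one. By Menger's theorem, $G^k[E\leftrightarrow W]<2$ if and only if some cell's signature omits $\{E,W\}$.

Write a cell of $G^{k+1}$ as $M^ka+u$, with $a\in G$ and $u\in G^k$. Deleting it leaves every copy of $G^k$ connected, except possibly the copy at $a$. Its signature thus contains $\{d,d'\}$ exactly when $G$ has a walk from a $d$-stub to a $d'$-stub in which each visit to $a$ enters and leaves by a pair in the signature of $u$. A graph search decides this.

The signatures are therefore the states of an automaton with alphabet $G$, computable in polynomial time. The signatures occurring in $G^k$ are the states reached by words of length $k$.

Suppose a word of length $64$ reaches a state omitting $\{E,W\}$. Its run repeats a state, so arbitrarily long words reach that final state too. By monotonicity, $G^k[E\leftrightarrow W]<2$ for all $k$. The converse is immediate, so it suffices to compute the states reachable in $64$ moves. The same test works for $\{N,S\}$.

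Finally, suppose by symmetry that $G$ has no port columns. Then the vertical bandwidth is $0$ for all $k\ge1$, so (B) fails. A horizontal path in $G^k$, for $k\ge1$, stays in a single row of blocks, which corresponds to a full row of $G^{k-1}$. If $G[E\leftrightarrow W]<2$, then $G$ has at most one full row, and so does $G^{k-1}$. Hence the horizontal bandwidth stays below $2$ exactly when $G[E\leftrightarrow W]<2$, which a maximum flow computation decides. ∎

## 7 Open Questions

Bandwidth $2$ guarantees strict self-assembly, and straight cuts rule it out. The generators that remain have bandwidth $1$ in some direction at every stage but no straight cuts. Theorem 2 shows that some of their fractals self-assemble. Which ones do, and is this decidable?

A first case to settle is that of narrow cuts which bend but do join up from block to block. The proof of Theorem 3 does not cover it, because tiles behind a bent cut may block the half-plane growth used in (1).
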